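\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\pmod #1{\ ({\rm mod}\ #1)}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Squares of primes and powers of 2]{Four squares of primes and powers of 2: a proof with classical tools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By combining the averaging argument of Green and Peluse with a direct estimate for bilinear sums, we give a short proof that every large even integer is a sum of four squares of primes and $46$ powers of $2$. The proof needs no numerical computation, no inverse theorem for the Gowers norms and no nilsequences.
\end{abstract}

\maketitle

\section{Introduction}

Linnik \cite{Lin} proved that two primes and a bounded number of powers of $2$ suffice to represent every large even integer. For squares of primes, Hua \cite{H} showed in 1938 that five summands represent every large integer congruent to $5$ modulo $24$. The two themes were joined in 1999 by Liu, Liu and Zhan \cite{LLZ}, who solved
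\[
N=p_1^2+p_2^2+p_3^2+p_4^2+2^{\nu_1}+\cdots+2^{\nu_k}
\]
for all large even $N$ and some fixed $k$. The values $k=8330$, $165$ and $151$ were obtained in \cite{LiuLiu}, \cite{LiuLv} and \cite{Li}. Zhao \cite{Z} reached $k=46$, and Hathi \cite{Ha} later reached $k=31$. We give a simpler proof of Zhao's theorem.

\begin{thm}\label{thm}
If $N$ is even and sufficiently large, then $N$ is a sum of four squares of primes and $46$ powers of $2$.
\end{thm}

Two routes to this result are known. That of \cite{Z} and \cite{Ha} is the circle method with major arcs of height a power of $N$. It requires a sieve with explicit constants, a measure estimate for the large values of $\sum_\nu e(2^\nu\alpha)$, and several computer calculations. The second route is the recent theorem of Green and Peluse \cite{GP} that every large $N\equiv4\pmod{24}$ is a sum of four squares of primes. They attribute its proof to an AI model, and report a related simultaneous proof by Ding, Li, Liu, Sun and Zhao \cite{DLLSZ}, which we have not seen. Green and Peluse average over many Gaussian integers of equal norm, a device also used by Sun \cite{S}. This reduces the problem to a strong bound for the Gowers $U^3$ norm of the primes, which they quote from \cite{MTW}. That bound is the deep part of their proof. It rests on Sanders's Bogolyubov--Ruzsa lemma \cite{Sa}, the quasipolynomial inverse theorem for the $U^3$ norm, and Leng's equidistribution theory for nilsequences. They also invoke the absence of Siegel zeros.

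We keep the averaging and remove these inputs. The new step is the proof of Lemma \ref{key}. If the primes were not quadratically uniform, their multiplicative differences would correlate with frequencies $\theta(h)$ satisfying many additive relations. The usual course is to classify such $\theta$ by Freiman's theory and only afterwards to use Vaughan's identity, as in \cite{GT,Le}. We use Vaughan's identity first. It gives a multiplicative relation for $\theta$, and a one-line identity shows that the two kinds of relation force $\theta$ to be constant on a large set. No classification is needed.

Sections 4 and 5 follow the strategy of \cite{GP}, with complete proofs. The sieve step is short because we need only a crude lower bound. We quote only classical results: the prime number theorem for progressions, Vaughan's identity with the usual bounds for linear exponential sums, the large sieve, the fundamental lemma, divisor bounds, and Kloosterman's asymptotic formula for four squares. The argument reproves the theorem of \cite{GP}, so $46$ may be replaced by any fixed $k\ge3$.

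\section{Preliminary results}

Until the last paragraph of the paper, $N\equiv4\pmod{24}$ is large, $X=\sqrt N$ and $L=\log N$. The letters $c,C$ denote positive absolute constants, which may vary. We write $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. For finitely supported $g:\Z\to\R$, put
\[
\widehat g(\alpha)=\sum_xg(x)e(\alpha x),\qquad \Delta_hg(x)=g(x)g(x+h).
\]

We recall the following from \cite[Chapters 14 and 20]{D}. At most one real primitive character $\chi$ of conductor $q_0\le e^{\sqrt L}$ has an $L$-function with a real zero $\beta>1-c/\sqrt L$, and then $1-\beta\gg1/q_0$. For $q\le\exp((\log L)^9)$, $(a,q)=1$ and $1\le y\le X$, one has
\begin{equation}\label{pnt}
\sum_{\substack{p\le y\\ p\equiv a\pmod q}}\log p=\frac{y-\chi(a)y^\beta/\beta}{\phi(q)}+O(Xe^{-c\sqrt L}),
\end{equation}
where the term with $\chi$ occurs only if $\chi$ exists and $q_0\mid q$.

If $\chi$ exists and $q_0\le\exp((\log L)^3)$, put $R=\exp((\log L)^3)$. Otherwise put $R=L$, and redefine $\chi=0$ and $q_0=\beta=1$. Let
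\[
E=\exp((\log R)^3),\qquad \Pi=\prod_{p\le E}p.
\]
In both cases $L,q_0\le R=E^{o(1)}$ and $\log E\le(\log L)^9$, and \eqref{pnt} holds as written for every multiple $q\le E$ of $q_0$.

Define functions supported on the integers in $[1,X]$ by
\[
\vartheta(x)=1_{x\text{ prime}}\log x,\qquad
\lambda(x)=\frac{\Pi}{\phi(\Pi)}1_{(x,\Pi)=1}\big(1-\chi(x)x^{\beta-1}\big),
\]
and $f=\vartheta-\lambda$. The model $\lambda$ is of the kind used in \cite{TT}. All three functions are $O(L)$, and $\lambda\ge0$. Moreover,
\begin{equation}\label{low}
\lambda(x)\gg1/R\quad\text{if } 2\le x\le X\text{ and }(x,\Pi)=1.
\end{equation}
Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{d\mid\Pi,\ d>\sqrt X}\frac1d\le X^{-1/(2\log E)}\prod_{p\le E}\Big(1+\frac ep\Big)\ll e^{-\sqrt L}.
\end{equation}

\begin{lemma}\label{vaughan}
On $[1,X]$, the function $f$ is the sum of a function $f_0$ with $\sum|f_0(x)|\ll XLe^{-\sqrt L}$ and of $O(L^2)$ Dirichlet convolutions $a*b$ of the following form. The coefficients $a_m,b_n$ are real and $O(L)$, and are supported on $M\le m<2M$ and $1\le n\le T$, where $MT=X$ and $1\le M\le T$. Furthermore, either
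\begin{enumerate}
\item[(I)] $b_n$ agrees on $[1,T]$ with one of $1$, $\log n$, $\chi(n)n^{\beta-1}$; or
\item[(II)] $a$ and $b$ both vanish on $[1,X^{1/4}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vaughan's identity \cite[\S13.4]{IK} with $U=X^{1/4}$ reads
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
Put $\Lambda_{\le U}$ and $\vartheta-\Lambda$ into $f_0$. In the next two terms, split the first variable dyadically. In the last term, split both variables and call the one in the smaller range $m$. For $\lambda$, insert $1_{(x,\Pi)=1}=\sum_{m\mid(x,\Pi)}\mu(m)$ and use the complete multiplicativity of $\chi(x)x^{\beta-1}$. The terms with $m>\sqrt X$ go into $f_0$ by \eqref{rankin}, and the rest are split dyadically.
\end{proof}

\begin{lemma}\label{linear}
One has $\|\widehat f\|_\infty\ll XE^{-1/3}$.
\end{lemma}

\begin{proof}
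Let $Y=E/R$. Given $\alpha$, choose a reduced fraction $j/q$ with $q\le X/Y$ and $|\alpha-j/q|\le Y/(qX)$.

If $q>Y$, apply the standard Type I and Type II bounds \cite[\S13.5]{IK} to the convolutions in Lemma \ref{vaughan}. In case (I), after splitting $n$ into classes modulo $q_0$, the contribution is
\[
\ll q_0L^2\sum_{m<2M}\min\big(X/m,\|q_0m\alpha\|^{-1}\big)\ll R^C(X/q+M+q).
\]
In case (II) it is $\ll XL^C(X^{-1/4}+1/q+q/X)^{1/2}$. Both are $\ll R^CXE^{-1/2}$.

If $q\le Y$, let $r=qq_0\le E$. By M\"obius inversion and \eqref{rankin}, a reduced class modulo $r$ contains
\[
\frac{\phi(\Pi)}{\Pi}\frac y{\phi(r)}+O(Xe^{-\sqrt L})
\]
integers in $[1,y]$ coprime to $\Pi$, for $y\le X$. Partial summation and \eqref{pnt} show that the sum of $f(x)$ over $x\le y$ in this class is $O(Xe^{-c\sqrt L})$. The same bound is trivial for the other classes. A second partial summation gives $\widehat f(\alpha)\ll E^2Xe^{-c\sqrt L}$.
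\end{proof}

For $\mathbf b\in\Z^4$, define
\[
\sigma_p(\mathbf b)=\lim_{t\to\infty}p^{-3t}\#\{\mathbf x\bmod p^t:\ |\mathbf x|^2\equiv N\pmod{p^t},\ \mathbf x\equiv\mathbf b\pmod p\},
\]
and let $\sigma_p=\sum_{\mathbf b\bmod p}\sigma_p(\mathbf b)$. Hensel's lemma gives $\sigma_2(1,1,1,1)=1/2$. It also gives $\sigma_p(\mathbf b)=p^{-3}$ when $p$ is odd and $\mathbf b$ is a nonzero solution modulo $p$. For odd $p$, the classical evaluation $\sigma_p=(1-p^{-2})\sum_{j\ge0,\ p^j\mid N}p^{-j}$ shows that
\begin{equation}\label{sigma}
1-p^{-2}\le\sigma_p\le1+p^{-1}.
\end{equation}
We quote the asymptotic formula given by Kloosterman's method \cite{K,M}, in the formulation of \cite[Proposition 1.5]{GP}.

\begin{lemma}\label{kloo}
For squarefree $q$ and $\mathbf b\in\Z^4$, the number of $\mathbf x\in\Z^4$ with $|\mathbf x|^2=N$ and $\mathbf x\equiv\mathbf b\pmod q$ is
\[
\pi^2N\prod_{p\mid q}\sigma_p(\mathbf b)\prod_{p\nmid q}\sigma_p+O(q^CN^{1-c}).
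\]
\end{lemma}

\section{An application of bilinear sums}

We begin with a familiar lemma of Vinogradov.

\begin{lemma}\label{vino}
Let $0<\gamma\le1$, $J\ge2/\gamma$ and $0<\varepsilon\le\gamma/8$. If $\|j\xi\|\le\varepsilon$ for at least $\gamma J$ integers $j\in[1,J]$, then $\|q\xi\|\le32\varepsilon/(\gamma^2J)$ for some integer $1\le q\le2/\gamma$.
\end{lemma}

\begin{proof}
Two of these integers differ by some $q\le2/\gamma$, so $\rho=\|q\xi\|\le2\varepsilon$. We may suppose $\rho>0$. As $j\in[1,J]$ runs through a class modulo $q$, the point $j\xi$ moves round $\R/\Z$ in steps of length $\rho$. It is therefore within $\varepsilon$ of $0$ at most $(\rho J/q+2)\cdot4\varepsilon/\rho$ times. Hence $\gamma J\le4\varepsilon J+8q\varepsilon/\rho$, and the result follows.
\end{proof}

\begin{lemma}\label{key}
There is an absolute constant $c_0>0$ such that
\[
\sum_{h\in\Z}\|\widehat{\Delta_hf}\|_\infty\le X^2E^{-c_0}.
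\]
\end{lemma}

\begin{proof}
Put $\delta=E^{-c_0}$. We write $U\gtrsim V$, or $V\lesssim U$, if $U\ge\delta^CV$ for large $N$, with $C$ independent of $c_0$. This notation absorbs fixed powers of $L$ and $R$. Cauchy's inequality and the bound $\sum_{n\le y}\tau(n)^2\ll y(\log 2y)^3$ give the following fact.
\begin{enumerate}
\item[(D)] If $1\le U,V\le 2X$, then $\gtrsim UV$ integer pairs $(u,v)$ with $0<|u|\le U$ and $0<|v|\le V$ yield $\gtrsim UV$ distinct values of $|uv|$.
\end{enumerate}

Suppose that the asserted inequality fails. Each term is $O(XL^2)$ and vanishes unless $|h|<X$. Thus there are a set $H\subset(-X,X)$ of $\gtrsim X$ integers and points $\theta(h)\in\R/\Z$ such that
\begin{equation}\label{large}
|\widehat{\Delta_hf}(\theta(h))|\gtrsim X\qquad(h\in H).
\end{equation}
The derivative of $\widehat{\Delta_hf}$ is $O(X^2L^2)$, so we may take all $\theta(h)$ in $P^{-1}\Z/\Z$ for an integer $P$ with $2X\le P\lesssim X$. We shall show that $\theta$ is constant on $\gtrsim X$ points of $H$. When $h,h+mt\in H$, write
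\[
\psi(m)=\psi_{h,t}(m)=\theta(h+mt)-\theta(h),
\]
and put $\partial_u\psi(m)=\psi(m+u)-\psi(m)$.

\medskip\noindent\emph{Step 1. Additive relations.}
This step is due to Gowers \cite{Go}. Fix $h\in H$ and $t$. Let $\mathcal M$ be any set of $\gtrsim K$ integers in an interval of length $K\ge1$, with $h+t\mathcal M\subset H$. Call $(m,u,v)$ a \emph{parallelogram} in $\mathcal M$ if $m$, $m+u$, $m+v$, $m+u+v$ lie in $\mathcal M$ and
\[
\psi(m)+\psi(m+u+v)=\psi(m+u)+\psi(m+v).
\]
We claim that there are $\gtrsim K^3$ parallelograms in $\mathcal M$.

Let $S_j(\alpha)=\sum_{m\in\mathcal M}e(j\psi(m)+m\alpha)$. Sum the identity
\[
|\widehat{\Delta_sf}(\theta(s))|^2=\sum_{|j|<X}e(j\theta(s))\int_0^1|\widehat{\Delta_jf}(\alpha)|^2e(s\alpha)\,d\alpha
\]
over $s=h+mt$ with $m\in\mathcal M$. By \eqref{large} and Parseval's identity, we get $\sum_{|j|<X}\|S_j\|_\infty\gtrsim KX$. Since $S_j^2$ has $O(K)$ frequencies, $\|S_j\|_\infty^4\ll K\int_0^1|S_j|^4$. H\"older's inequality now gives
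\[
\frac1P\sum_{j\bmod P}\int_0^1|S_j(\alpha)|^4\,d\alpha\gtrsim K^3.
\]
The left side is the number of parallelograms.

\medskip\noindent\emph{Step 2. A multiplicative relation.}
By \eqref{large}, there are numbers $w_h$, of modulus $1$ on $H$ and zero elsewhere, such that
\[
\sum_{1\le x\le X}f(x)\sum_hw_hf(x+h)e(\theta(h)x)\gtrsim X^2.
\]
Apply Lemma \ref{vaughan} to the factor $f(x)$. The inner sum is $O(XL)$, so $f_0$ is negligible. Remove the condition $1\le x\le X$ by Fourier inversion, at the cost of a factor $O(L)$. For one of the convolutions $a*b$ and some real $\eta$, we obtain
\[
\Big|\sum_{m,y}a_mf(y)\sum_nb_nw_{y-mn}\,e\big((\theta(y-mn)+\eta)mn\big)\Big|\gtrsim X^2.
\]
Use Cauchy's inequality in $m,y$, and extend the sum over $y$ to $\Z$. Expand the square with variables $n$ and $n+t$, and put $h=y-m(n+t)$. The phase becomes $mn\psi_{h,t}(m)$ plus a term independent of $n$. Hence
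\[
\sum_{M\le m<2M}\ \sum_{|t|<T}\ \sum_{h:\ h,\,h+mt\in H}\big|\widehat{\Delta_tb}\big(m\psi_{h,t}(m)\big)\big|\gtrsim\frac{X^4}{MX}=X^2T.
\]
There are $O(X^2)$ terms, each $O(TL^2)$, and only $O(X^{3/2})$ of them have $t=0$. So for $\gtrsim X^2$ of these triples $(h,m,t)$ we have $t\ne0$ and
\begin{equation}\label{spec}
\big|\widehat{\Delta_tb}\big(m\psi_{h,t}(m)\big)\big|\gtrsim T.
\end{equation}

\medskip\noindent\emph{Step 3. Combining the relations.}
Let $A$ and then $B$ be large absolute constants. Call $\xi\in P^{-1}\Z/\Z$ \emph{major} if $\|q\xi\|\le\delta^{-B}/X$ for some $1\le q\le\delta^{-B}$. We prove the following.
\begin{enumerate}
\item[($*$)] There are $\gtrsim X^2$ triples $(h,v,t)$ with $h,h+vt\in H$, $0<|v|<2M$ and $0<|t|<T$ for which $\theta(h+vt)-\theta(h)$ is major.
\end{enumerate}

Suppose first that $M>\delta^{-2A}$, and put $K=\delta^AM>\delta^{-A}$. Until $A$ is fixed below, the exponents implicit in $\gtrsim$ and $\lesssim$ do not depend on $A$.

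By the large sieve, for each $t$ the points at which $|\widehat{\Delta_tb}|\gtrsim T$ are covered by $\lesssim1$ arcs of radius $1/T$. Cut $[M,2M)$ into $O(M/K)$ intervals $I$ of length at most $K$. Sort the triples in \eqref{spec} by $h,t,I$ and by an arc containing $m\psi_{h,t}(m)$. There are $\lesssim X^2/K$ classes, each with $O(K)$ members. Hence, for $\gtrsim X^2/K$ choices of $(h,t,I)$, there are a point $\alpha_0$ and a set $\mathcal M\subset I$ of $\gtrsim K$ integers with $h+t\mathcal M\subset H$ and
\[
\|m\psi(m)-\alpha_0\|\le1/T\qquad(m\in\mathcal M).
\]
Fix one choice. Taking the alternating sum of $m\psi(m)$ over the four vertices of a parallelogram $(m,u,v)$ in $\mathcal M$, we find that
\begin{equation}\label{anti}
\|v\,\partial_u\psi(m)+u\,\partial_v\psi(m)\|\le4/T.
\end{equation}

By Step 1, there are $\gtrsim K^2$ pairs $(m,v)$ for which
\[
\mathcal M'=\{m+u:\ (m,u,v)\text{ is a parallelogram in }\mathcal M\}
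\]
has $\gtrsim K$ elements. As $K>\delta^{-A}$, we may discard the $O(K)$ pairs with $v=0$. Fix a remaining pair and put $\xi=\partial_v\psi(m)$. Subtracting two instances of \eqref{anti} gives
\begin{equation}\label{lin}
\|v\,\partial_r\psi(n)+r\xi\|\le8/T\qquad(n,\,n+r\in\mathcal M').
\end{equation}
Now apply Step 1 to $\mathcal M'$. For each of its $\gtrsim K^3$ parallelograms $(n,r,s)$, consider the identity
\[
2rs\xi=s\big(v\,\partial_r\psi(n)+r\xi\big)+r\big(v\,\partial_s\psi(n)+s\xi\big)-v\big(s\,\partial_r\psi(n)+r\,\partial_s\psi(n)\big).
\]
Since $|r|,|s|,|v|\le K$ and $M\le T$, it follows from \eqref{anti} and \eqref{lin} that
\[
\|2rs\xi\|\le20K/T\le20\delta^A.
\]
This holds for $\gtrsim K^2$ pairs $(r,s)$, and we may again discard the $O(K)$ pairs with $rs=0$. By (D), we have $\|j\xi\|\le20K/T$ for $\gtrsim K^2$ integers $j\in[1,2K^2]$. Fix $A$ large enough to justify the two discards and to make Lemma \ref{vino} applicable. That lemma gives $q\lesssim1$ with
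\[
\|q\xi\|\lesssim\frac1{KT}=\frac{\delta^{-A}}X.
\]
Thus $\xi=\theta(h+mt+vt)-\theta(h+mt)$ is major. We have found $\gtrsim X^2K$ such quadruples $(h,t,m,v)$, and each triple $(h+mt,v,t)$ arises $O(M)$ times. Since now $K\gtrsim M$, this proves $(*)$.

Suppose next that $M\le\delta^{-2A}$. Then we are in case (I), so $\Delta_tb$ is, on an interval, the product of a bounded function of period $q_0$ and a monotone function of size $O(L^2)$. Therefore $\widehat{\Delta_tb}(\alpha)\ll q_0L^2\|q_0\alpha\|^{-1}$. Now \eqref{spec} gives $\|q_0m\psi_{h,t}(m)\|\lesssim1/X$ with $q_0m\lesssim1$, and $(*)$ holds with $v=m$.

\medskip\noindent\emph{Step 4. Conclusion.}
Some $h$ occurs in $(*)$ with $\gtrsim X$ pairs $(v,t)$, and by (D) these give $\gtrsim X$ distinct points $h+vt\in H$. There are only $\lesssim1$ major points, because $P\lesssim X$. Hence $\theta$ takes a single value $\theta_0$ at $\gtrsim X$ points of $H$. By \eqref{large}, Parseval's identity and Lemma \ref{linear},
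\[
X^3\lesssim\sum_h|\widehat{\Delta_hf}(\theta_0)|^2=\int_0^1|\widehat f(\alpha)\widehat f(\theta_0-\alpha)|^2\,d\alpha\ll X^3L^2E^{-2/3}.
\]
So $E^{-Cc_0}\le E^{-1/2}$ with $C$ independent of $c_0$. This is false for small $c_0$.
\end{proof}

We use Lemma \ref{key} through a standard inequality of von Neumann type.

\begin{lemma}\label{forms}
Let $\ell_1,\dots,\ell_4$ be pairwise linearly independent integral linear forms on $\Z^2$. Let $g_1(x)=f(|x|)$, and let $g_2,g_3,g_4$ be real functions of size $O(L)$ supported on $[-X,X]$. Then, uniformly in the forms and in $\xi\in\R^2$,
\[
S:=\sum_{z\in\Z^2}e(\xi\cdot z)\prod_{j=1}^4g_j(\ell_j(z))\ll NE^{-c_0/3}.
\]
\end{lemma}

\begin{proof}
Since $f(|x|)=f(x)+f(-x)$, we may replace $g_1$ by $f$ and $\ell_1$ by $\pm\ell_1$. Let $v$ generate the kernel of $\ell_4$ in $\Z^2$. Cauchy's inequality over the values of $\ell_4$ gives
\[
|S|^2\ll XL^2\sum_{t\in\Z}\Big|\sum_z\prod_{j=1}^3G_j(\ell_j(z))\Big|,\qquad G_j=\Delta_{t\ell_j(v)}g_j.
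\]
The map $(\ell_1,\ell_2,\ell_3)$ embeds $\Z^2$ as a subgroup $\Gamma$ of $\Z^3$. The sum over $z$ is the mean of $\prod_{j\le3}\widehat G_j(\alpha_j)$ over the annihilator of $\Gamma$ in $(\R/\Z)^3$. No nonzero point of $\Gamma$ lies on a coordinate axis, so the mean of $|\widehat G_j(\alpha_j)|^2$ is $\sum_xG_j(x)^2\ll XL^4$. The sum over $z$ is therefore $\ll XL^4\|\widehat G_1\|_\infty$. As $\ell_1(v)\ne0$, Lemma \ref{key} gives $|S|^2\ll X^4L^6E^{-c_0}$.
\end{proof}

\section{Averages over Gaussian integers}

Let $\kappa=\lceil30\log R/\log2\rceil$, so that $\kappa\ll(\log L)^3$. Choose $2\kappa$ distinct primes $p\equiv1\pmod4$ in $(L,L^2]$ not dividing $N$. This is possible because $N$ has $O(L)$ prime factors. Let $W_1$ be the product of $\kappa$ of them and $W_2$ the product of the others. Then
\begin{equation}\label{size}
2^\kappa,\ W_1,\ W_2\le\exp(C(\log R)^2)=E^{o(1)}.
\end{equation}
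Put $Z=N/(W_1W_2)$.

Fix a factorization $p=\pi_p\overline\pi_p$ in $\Z[i]$ for each chosen prime. Selecting one factor for each $p\mid W_j$ and multiplying, we obtain a set $\mathcal U_j$ of $2^\kappa$ pairwise non-associate Gaussian integers of norm $W_j$. For functions $\Phi,\Psi$ on $\Z[i]$, define
\[
A_j\Phi(z)=2^{-\kappa}\sum_{u\in\mathcal U_j}\Phi(uz),\qquad
\mathcal N(\Phi,\Psi)=\sum_{W_1|z|^2+W_2|w|^2=N}A_1\Phi(z)\,A_2\Psi(w),
\]
where $z,w$ run over $\Z[i]$. Finally, let
\[
F(x+iy)=\vartheta(|x|)\vartheta(|y|),\qquad G(x+iy)=\lambda(|x|)\lambda(|y|).
\]

\begin{lemma}\label{compare}
One has $\mathcal N(F,F)=\mathcal N(G,G)+O(ZR^{-7})$.
\end{lemma}

\begin{proof}
Put $D=F-G$. The difference to be estimated is $\mathcal N(D,F)+\mathcal N(G,D)$. The two terms are treated alike, so we consider the first. Let $r(n)$ count the representations of $n$ as a sum of two squares. Since $F,G\ll L^2$, Cauchy's inequality gives $\mathcal N(D,F)^2\ll L^4\Sigma_1\Sigma_2$, where
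\[
\Sigma_1=\sum_{W_1s+W_2t=N}r(s)r(t)^2,\qquad
\Sigma_2=\sum_{W_1|z|^2\equiv N\pmod{W_2}}\big(A_1D(z)\big)^2.
\]
In $\Sigma_1$, the variable $s\le N/W_1$ lies in one reduced class modulo $W_2$, and symmetrically for $t$. We have $r(s)r(t)^2\ll\tau(s)^3+\tau(t)^3$. The sum of $\tau(n)^3$ over $n\le y$ in a reduced class modulo $q\le\sqrt y$ is $O(yq^{-1}(\log y)^7)$, by \cite{Sh}. Hence $\Sigma_1\ll ZL^7$.

Expand $\Sigma_2$ as the mean over $u,u'\in\mathcal U_1$ of $\sum_zD(uz)D(u'z)$. Only $|z|^2\le2N/W_1$ contributes. The congruence confines $z$ to $\phi(W_2)$ of the $W_2^2$ classes modulo $W_2$, which leaves $O(Z)$ points. So the terms with $u=u'$ contribute $O(2^{-\kappa}L^4Z)$.

If $u\ne u'$, then $u/u'$ has modulus $1$ and is not a unit, so it is neither real nor purely imaginary. The real and imaginary parts of $uz$ and $u'z$ are thus four pairwise independent linear forms in $z$. Insert
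\[
D(x+iy)=f(|x|)\vartheta(|y|)+\lambda(|x|)f(|y|),
\]
and expand the congruence condition in the $W_2^2$ additive characters of $z$ modulo $W_2$. By Lemma \ref{forms}, the sum over $z$ is $O(W_2^2NE^{-c_0/3})$, which is $O(2^{-\kappa}Z)$ by \eqref{size}. Altogether,
\[
\mathcal N(D,F)^2\ll2^{-\kappa}L^{15}Z^2\le R^{-15}Z^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{main}
One has $\mathcal N(G,G)\gg ZR^{-5}$.
\end{lemma}

\begin{proof}
Fix $u_1\in\mathcal U_1$ and $u_2\in\mathcal U_2$. Let $\mathcal A$ be the set of $\mathbf x\in\Z^4$ with
\[
|\mathbf x|^2=N,\quad u_1\mid x_1+ix_2,\quad u_2\mid x_3+ix_4,\quad(x_1x_2x_3x_4,2W_1W_2)=1.
\]
Only $O(N^{2/3})$ points have some $|x_j|=1$. By \eqref{low}, it therefore suffices to find $\gg Z/R$ points of $\mathcal A$ with $(x_1x_2x_3x_4,\Pi)=1$.

Modulo a prime $p\mid W_1$, the conditions allow $p-1$ pairs $(x_1,x_2)$, all with $x_1^2+x_2^2\equiv0$, and at least $p-5$ pairs $(x_3,x_4)$. The case $p\mid W_2$ is symmetric. Let $d\mid\Pi$ be coprime to $2W_1W_2$. Summing Lemma \ref{kloo} over classes modulo $2dW_1W_2$, we obtain
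\[
\#\{\mathbf x\in\mathcal A:\ d\mid x_1x_2x_3x_4\}=V\prod_{p\mid d}\varrho(p)+O(d^CN^{1-c}).
\]
Here $V$ is independent of $d$, and \eqref{sigma} gives
\[
V\gg N\prod_{p\mid W_1W_2}\frac{(p-1)(p-5)}{p^3}\ge Z(1-6/L)^{2\kappa}\gg Z.
\]
Also $1-\varrho(p)=n_p/(p^3\sigma_p)$, where $n_p$ counts the solutions of $|\mathbf x|^2\equiv N\pmod p$ with no zero coordinate.

We have $n_3\ge1$ because $N\equiv1\pmod3$, and $n_p\ge1$ for $p\ge5$ by the Cauchy--Davenport theorem. The congruence has at least $p^3-p$ solutions, of which at most $8p^2$ have a zero coordinate. Hence \eqref{sigma} yields
\[
1-\varrho(p)\ge\max\big(1-10/p,\ 1/(2p^3)\big).
\]
The sieve thus has bounded dimension, uniformly in $N$. Apply the fundamental lemma \cite[Lemma 6.3]{IK} with level a small fixed power of $N$. Since $E=N^{o(1)}$ and $Z=N^{1-o(1)}$, the number of points that survive is $\gg Z(\log E)^{-10}\gg Z/R$.
\end{proof}

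\section{Proof of Theorem \ref{thm}}

Lemmas \ref{compare} and \ref{main} show that $\mathcal N(F,F)>0$. So there are $z,w\in\Z[i]$ and $u_j\in\mathcal U_j$ with
\[
|u_1z|^2+|u_2w|^2=N,\qquad F(u_1z)F(u_2w)>0.
\]
The real and imaginary parts of $u_1z$ and $u_2w$ are primes up to sign. Thus every large $N\equiv4\pmod{24}$ is a sum of four squares of primes.

Now let $N$ be any large even integer. The sums of three numbers from $\{2,4,8,16\}$, with repetition allowed, include $6,8,\dots,28$, and so cover all even classes modulo $24$. Choose such a sum $s$ with $N-86-s\equiv4\pmod{24}$. Then
\[
N=p_1^2+p_2^2+p_3^2+p_4^2+s+43\cdot2
\]
for some primes $p_1,\dots,p_4$, and $s+43\cdot 2$ is a sum of $46$ powers of $2$. \qed

\end{document}
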